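\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{ques}{Question}

\def\PP{\mathbb P}
\def\M{\overline{\mathfrak M}}
\def\wM{\widehat{\mathfrak M}}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\cV{\mathcal V}
\def\oS{\overline{\mathcal S}}
\def\oV{\overline{\mathcal V}}
\def\lr#1{\langle #1\rangle}

\begin{document}

\title[Cusps, triple points, and tacnodes]{Counting rational curves with a cusp, a triple point, or a tacnode: short proofs of Zinger's formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short algebraic proofs of Zinger's formulas for the numbers of rational curves with a cusp in $\PP^n$ and with a triple point or a tacnode in $\PP^3$. The first formula is the expansion of a logarithm, which comes from a single blowup. The other two come from the conormal sheaf of a subscheme of length two.
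\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Rational curves that meet a collection of subvarieties of $\PP^n$ are counted by intersection numbers on spaces of stable maps. It is harder to prescribe a singularity as well, because the equations of the singularity also hold on parts of the boundary, often in excess dimension. This happens in both of the following problems.

\begin{ques}
How many rational curves of degree $d$ in $\PP^n$ have a cusp and meet an appropriate general collection of subvarieties?
\end{ques}

\begin{ques}
How many rational curves of degree $d$ in $\PP^3$ have a triple point, or a tacnode, and meet an appropriate general collection of points and lines?
\end{ques}

Zinger \cite{Z} answered both with the formulas of Subsection~\ref{results}. His proofs expand sections near the boundary by gluing analysis, and then compute the contributions of the boundary strata through a recursive topological procedure.

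For plane curves there are algebraic solutions, by Pandharipande \cite{P} for cusps, by Katz, Qin, and Ruan \cite{KQR} for triple points, and by Ran \cite{R1} for triple points and tacnodes. Recursions of WDVV type in the plane appear in \cite{B1,B2}. Nguyen \cite{N} computes characteristic numbers of cuspidal space curves by a recursion, and Ran \cite{R2} gives multiple-point classes for families of nodal curves. We know of no derivation of Zinger's three formulas other than his own. Here we prove all three, using no result of \cite{Z}.

\subsection{Outline of the method}

Once its domain and multidegree are fixed, a genus-zero map to $\PP^n$ is a tuple of sections of a fixed line bundle. The transversality statements we need therefore reduce to linear algebra.

For triple points and tacnodes, we regard a double point as a length-two subscheme $\xi$ of the domain on which the map is constant. Up to a subset that the constraints miss, such pairs form a smooth space. Triple points are counted by the Segre class of $\xi$, and tacnodes by the Porteous formula for its conormal sheaf. Cuspidal curves and pairs of tangent curves cause no excess intersection, since $\xi$ remains a Cartier divisor at these degenerations.

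For cusps, we blow up the locus where the marked point lies on a contracted component. The derivative at the marked point then has no excess zeros. The exceptional divisor is assembled from unordered tuples of the same blowups in lower degrees. As a result, the generating series of descendant classes before the blowup is the exponential of the series after it.

\subsection{Computed examples}\label{results}

\begin{thm}[{\cite[Theorem 1.1]{Z}}]\label{cusp}
Let $n\ge2$ and $d\ge1$. Let $\mu=(\mu_1,\dots,\mu_N)$ be proper subvarieties of $\PP^n$ in general position, with $\sum(\operatorname{codim}\mu_i-1)=d(n+1)-2$. The number of cuspidal rational curves of degree $d$ through $\mu$ is
$$|\cS_1(\mu)|=\sum_{k\ge1,\ 2k\le n+2}(-1)^{k-1}(k-1)!\sum_{l=0}^{n+2-2k}\binom{n+1}{l}\lr{a^l\eta_{n+2-2k-l},\oV_k(\mu)}.$$
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{Z}}]\label{triple}
Let $\mu$ consist of $p$ general points and $q$ general lines in $\PP^3$, with $2p+q=4d-3$. The number of irreducible rational curves of degree $d$ through $\mu$ with a triple point is $\frac16|\cV_1^{(2)}(\mu)|$, and
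\begin{align*}
|\cV_1^{(2)}(\mu)|={}&|\cV_1^{(1)}(\mu+H^0)|+\lr{a,\oV_1^{(1)}(\mu+H^1)}+\lr{16a+8\eta,\oS_1(\mu)}+2|\cV_2^{(1)}(\mu)|\\
&-\lr{(12-d)a^2+8a\eta+2\eta^2,\oV_1^{(1)}(\mu)}-2|\cS_2(\mu)|.
\end{align*}
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{Z}}]\label{tac}
For the same $\mu$, the number of irreducible rational curves of degree $d$ through $\mu$ with a tacnode is $\frac12|\cS_1^{(1)}(\mu)|$, and
\begin{align*}
|\cS_1^{(1)}(\mu)|={}&\lr{6a^2+\eta^2,\oV_1^{(1)}(\mu)}+\lr{4a+\tfrac12\eta,\oV_2^{(1,1)}(\mu)}+7|\cS_2(\mu)|\\
&-\lr{20a+19\eta,\oS_1(\mu)}-2|\cV_2^{(1)}(\mu)|.
\end{align*}
\end{thm}

The notation is as follows. Let $\M_k(d)$ be the stack of $k$-pointed genus-zero stable maps of degree $d$ to $\PP^n$. Put
$$\oV_k=\Big[\bigsqcup_{d_1+\dots+d_k=d,\ d_j>0}\M_1(d_1)\times_{\PP^n}\dots\times_{\PP^n}\M_1(d_k)\Big/S_k\Big].$$
The class $\eta_m$ is the complete symmetric polynomial of degree $m$ in the $k$ cotangent line classes.

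The other spaces parametrize one or two nonconstant maps from $\PP^1$, of total degree $d$, with distinct marked points.
\begin{itemize}
\item $\cS_1$ consists of the $(u,y)$ with $du(y)=0$.
\item $\cV_1^{(1)}$ consists of the $(u,y_0,y_1)$ with $u(y_0)=u(y_1)$. Its subspace $\cS_1^{(1)}$ is the locus where $du(y_0)$ and $du(y_1)$ are linearly dependent.
\item $\cV_1^{(2)}$ consists of the $(u,y_0,y_1,y_2)$ with $u(y_0)=u(y_1)=u(y_2)$.
\item $\cS_2$ consists of the unordered pairs $(u,y),(u',y')$ with $u(y)=u'(y')$ and with $du(y)$ and $du'(y')$ linearly dependent.
\item $\cV_2^{(1)}$ consists of the pairs $(u,y,x),(u',y')$ with $u(x)=u(y)=u'(y')$.
\item $\cV_2^{(1,1)}$ consists of the ordered pairs $(u,y,x),(u',y',x')$ with $u(y)=u'(y')$ and $u(x)=u'(x')$.
\end{itemize}
A bar denotes closure in the corresponding space of stable maps, or in the product of two such spaces. The class $a$ is the hyperplane class pulled back by evaluation at $y$ or $y_0$, or at the common point in the case of $\oV_k$. The class $\eta$ is the cotangent line class $\psi$ at $y$ or $y_0$, except that $\eta=\psi_y+\psi_{y'}$ on $\oV_2^{(1,1)}$.

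For any of these spaces $Y$, an element of $Y(\mu)$ is an element of $Y$ together with $N$ points of the domain that map to $\mu_1,\dots,\mu_N$. All classes on $Y(\mu)$ are pulled back from $Y$. Thus $a$, $\eta$, and $\eta_m$ are the classes $a_{\hat0}$, $\eta_{\hat0,1}$, and $\eta_{\hat0,m}$ of \cite{Z}. The tuple $\mu+H^r$ is $\mu$ with a general $r$-plane added.

\subsection{General remarks}

Several of our tools come from earlier work. Vakil and Zinger \cite{VZ} use sequences of blowups to make derivative sections transverse. The linear charts and the monomials in node parameters of Subsection~\ref{structure} are genus-zero versions of those of Hu and Li \cite{HL}. Lemma~\ref{beta} is a local form of a divisor relation of Lee and Pandharipande \cite{LP}, and Lemma~\ref{indep} is a case of the embedding criterion of \cite{CFHR}. The blowup of the diagonal in Section~\ref{triplesec}, and its use for multiple points, are taken from Ran \cite{R2}. The link between reduced normal cones and the max-flow min-cut property, used in Lemma~\ref{cone}, is known in commutative algebra; see \cite{GVV}. We prove each of these facts in the form we need.

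What we add is the exponential identity of Proposition~\ref{exp} and the computations with $\xi$. We do not reprove the auxiliary lemmas of \cite{Z} that evaluate the right-hand sides of Theorems~\ref{triple} and~\ref{tac} further, and we do not use them.

\section{Spaces of stable maps}

\subsection{Notation}\label{notation}

We work over $\mathbb C$, with rational Chow groups of Deligne--Mumford stacks \cite{F,Vi}. Projective bundles parametrize lines. We use the following standard facts.
\begin{enumerate}
\item[(F1)] The stack $\M_k(d)$ is smooth and proper of dimension $(n+1)d+n+k-3$. Maps whose domain has $j$ nodes have codimension $j$, and $\M_{k+1}(d)$ is the universal curve \cite{FP}.
\item[(F2)] If a section of a bundle $V$ of rank $e$ on a pure-dimensional $X$ has zero scheme $Z$, then $c_e(V)\cap[X]$ is the part of $c(V)\cap s(Z,X)$ of codimension $e$ in $X$ \cite[Propositions 6.1 and 14.1]{F}.
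\item[(F3)] If a map $V\to V'$ of bundles of ranks $2$ and $3$ on a smooth space drops rank in codimension two, its degeneracy scheme has class $\{c(V')/c(V)\}_2$ \cite[Theorem 14.4]{F}.
\end{enumerate}

For any family of maps, $\pi$ denotes the projection from the curve, $\omega$ its relative dualizing sheaf, $u$ the map, and $A=u^*\cO(1)$. We write $T$ for the pullback of $T\PP^n$ at $y$ or $y_0$, so that $c(T)=(1+a)^{n+1}$. Put
$$H_i=\pi_*u^*[\mu_i],\qquad H_\mu=H_1\cdots H_N,\qquad r=\deg H_\mu .$$
Thus $r=(n+1)d-2$ in Theorem~\ref{cusp}, and $r=4d-3$ in the other two theorems.

General position means that each $\mu_i$ has been moved by a general projective transformation. Let $Y$ be a proper integral base of a family of maps. We realize $Y(\mu)$ as the preimage of $\prod\mu_i$ in the $N$th fiber power of the curve over $Y$. By Kleiman's transversality theorem \cite{K}, it is empty or generically reduced of pure dimension $\dim Y-r$. Moreover, it meets any dense open subset of the fiber power, chosen in advance, in a dense subset. Hence
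\begin{equation}\label{cut}
\lr{\alpha,Y(\mu)}=\int_Y\alpha\,H_\mu ,
\end{equation}
and the way the $N$ extra points are compactified is immaterial.

Call a stable map \emph{birational} if its image cycle is reduced. This is an open condition. Call a closed set $Z$ in a family \emph{negligible} if the birational maps occurring in $Z$ form a subset of $\M_0(d)$ of dimension less than $r$.

\begin{lmm}\label{negl}
If $Z$ is negligible, then $Z(\mu)=\emptyset$. Hence $H_\mu$ annihilates every cycle supported on $Z$.
\end{lmm}

\begin{proof}
Kleiman's theorem excludes the birational maps. The image of any other map is a connected union of rational curves, of total degree $e<d$. Joining their normalizations along a spanning tree shows that it is the image of an element of $\M_0(e)$. Since $\dim\M_0(e)\le(n+1)d-4<r$, no such curve meets all the constraints.
\end{proof}

\subsection{Structural descriptions}\label{structure}

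Fix a stable map with domain $C$. Let $\cC\to U$ be a versal deformation of $C$ with its marked points. The base $U$ is smooth, and the smoothing parameters $t_e$ of the nodes are part of a coordinate system. For each component $C_v$ of degree $d_v>0$, choose a section $x_v$ through a general point of $C_v$, and put $\cA=\cO(\sum d_vx_v)$.

After shrinking $U$, the sheaf $\pi_*\cA$ is free of rank $d+1$. Line bundles on genus-zero curves are rigid and are determined by their multidegrees. So the tuples $(u_0,\dots,u_n)$ without common zeros form an open subset of the total space of $(\pi_*\cA)^{n+1}$ that maps smoothly to $\M_k(d)$. We call it a \emph{chart}. Codimension, reducedness, and density can be checked in charts, and blowups can be formed there.

Given a point $y$ of the domain with $u_0(y)\neq0$, write
\begin{equation}\label{coords}
u(y)=o=(1:o_1:\dots:o_n),\qquad g_j=u_j-o_ju_0 .
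\end{equation}
Then $(o,u_0,g_1,\dots,g_n)$ can be used in place of $(u_0,\dots,u_n)$. Apart from open conditions, the $g_j$ are arbitrary sections of $\cA$ that vanish at $y$.

\begin{lmm}\label{beta}
Let $x$ and $y$ be disjoint sections, avoiding the nodes, of a family of genus-zero curves over a smooth base on which the $t_e$ are part of a coordinate system. If $f$ generates the line bundle $\pi_*\cO(x-y)$, then
$$df(y)=\text{unit}\cdot\prod_{e\text{ separates }x\text{ from }y}t_e .$$
The section $\beta=dx\,dy/(x-y)^2$ of $\omega_x\otimes\omega_y$, defined using any affine coordinate on the smooth fibers, has the same divisor.
\end{lmm}

\begin{proof}
Since $\cO(-y)$ has no cohomology on the fibers, the polar part at $x$ identifies $\pi_*\cO(x-y)$ with $\omega_x^{-1}$. So $f\mapsto df(y)$ is a section of $\omega_x\otimes\omega_y$. Taking $f=\frac1{z-x}-\frac1{y-x}$ on a smooth fiber shows that this section is $-\beta$.

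On any fiber, $f$ has degree one on the component containing $x$ and is constant on the others. Thus $df(y)$ vanishes exactly when a node separates $x$ from $y$. At a general such point, the family is induced from $zw=t_e$, with $x=\{z=\infty\}$ and $y=\{w=\infty\}$. There $f=z=t_e/w$, so the zero is simple.
\end{proof}

\begin{lmm}\label{indep}
Let $A$ be a line bundle on a nodal curve $C$ of genus zero, and let $Z\subset C$ be a finite subscheme. If $\operatorname{length}(Z\cap D)\le\deg_DA+1$ for every connected subcurve $D$, then $H^1(I_Z\otimes A)=0$.
\end{lmm}

\begin{proof}
Otherwise duality gives a nonzero map $I_Z\otimes A\to\omega_C$. Let $D$ be a connected component of the support of its image. The map induces an injection $I_{Z\cap D}\otimes A|_D\to\omega_D$ with finite cokernel. Comparing Euler characteristics gives $\deg_DA+1-\operatorname{length}(Z\cap D)\le-1$, a contradiction.
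\end{proof}

\subsection{Maps and curves}

We check here that $|\cS_1(\mu)|$, $\frac16|\cV_1^{(2)}(\mu)|$, and $\frac12|\cS_1^{(1)}(\mu)|$ count curves. By Subsection~\ref{notation}, the maps involved are birational and general in their families.

For a cusp or a triple point, $g_j=\gamma b_j$, where $\gamma$ is the binary form with divisor $2y$ or $y_0+y_1+y_2$ and the $b_j$ are general forms. For a tacnode, a linear change of coordinates gives $(g_1,g_2,g_3)=(\gamma b_1,\gamma^2b_2,\gamma^2b_3)$, where $\gamma$ has divisor $y_0+y_1$. Birationality forces all the $b_j$ to have positive degree, except for tacnodal quartics. These quartics are plane curves of arithmetic genus three, so they have only one tacnode.

In the other cases the $b_j$ restrict arbitrarily to any subscheme of length two. A further ramification point or a further preimage of $o$ therefore occurs only in codimension $n-1$. For $n=3$, a further double point occurs only in codimension one. So the prescribed singularity is unique, and the factors $6$ and $2$ count the orderings of its branches.

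Finally, $PGL_{n+1}$ is doubly transitive, so a second point on $\mu_i$ imposes $\operatorname{codim}\mu_i-1$ more conditions. Constraints of codimension at least two are thus met once. For a hypersurface constraint, curves are counted with a choice of intersection point, as in \cite{Z}.

\section{Example 1: Triple points in $\PP^3$}\label{triplesec}

\subsection{Summary}

In this section and the next, $n=3$. Let $\cC\to\M_0(d)$ be the universal curve. Let $\cP$ be the blowup of the diagonal in its fiber square, and let $\Gamma$ be the exceptional divisor. The curve over $\cP$ has two sections $\sigma_0,\sigma_1$, with values $y_0,y_1$. Put $K_i=c_1(\sigma_i^*\omega)$.

The blowup is an isomorphism except where $y_0$ and $y_1$ are the same node $zw=t$. There we blow up the ideal $(z_0-z_1,w_0-w_1)$ in $\{z_0w_0=z_1w_1\}$. One of the two symmetric affine pieces has coordinates $z_0,z_1,c$, with
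\begin{equation}\label{local}
w_0=cz_1,\qquad w_1=cz_0,\qquad t=cz_0z_1,\qquad \Gamma=\{z_0=z_1\}.
\end{equation}
The reduced union $\xi=\sigma_0\cup\sigma_1$ is given by
\begin{equation}\label{xi}
w+cz=c(z_0+z_1),\qquad (z-z_0)(z-z_1)=0 .
\end{equation}
If $c\ne0$, the second equation follows from the first and $zw=t$. Thus $\cP$ is smooth, $\xi$ is flat of degree two over it, and the two sections meet exactly over $\Gamma$. Let $I$ be the ideal sheaf of $\xi$.

Let $B$ be the closure of $\cV_1^{(1)}$ in $\cP$, and put $o=u(y_0)$. We shall apply (F2) to the scheme $u^{-1}(o)$ in the curve over $B$. Up to a negligible set, this scheme is the disjoint union of $\xi$ and the locus of triple points.

\subsection{On the structure of $B$}

Let $R$ be the closure of the locus where a node separates $y_0$ from $y_1$. Let $S$ be the locus where $y_0=y_1$ is a node, and let $\Lambda_i$ be the locus where $y_i$ is a node and $y_0\ne y_1$. Since $K_0$ and $K_1$ agree on $\Gamma$, we write $K\Gamma$ for $K_i\Gamma$.

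\begin{lmm}\label{B}
There is an open subset $B^\circ\subset B$, with negligible complement, that has the following properties.
\begin{enumerate}
\item It is smooth of dimension $4d-1$. Its maps are birational and contract no component.
\item On $B^\circ$, the loci $\Gamma$ and $R$ are reduced divisors, and $S,\Lambda_0,\Lambda_1$ are smooth of codimension two. The loci $\Gamma,\Lambda_0,\Lambda_1$ are closed and pairwise disjoint. The subscheme $\xi$ is a relative Cartier divisor away from $\sigma_0(\Lambda_0)\cup\sigma_1(\Lambda_1)$.
\item On $B^\circ$,
\begin{equation}\label{rel}
K_0+K_1=R-2\Gamma,\qquad \Gamma^2=S-K\Gamma .
\end{equation}
\end{enumerate}
\end{lmm}

\begin{proof}
(1) We first discard the maps that are not birational. Maps with a contracted component have at least three nodes, so they have codimension at least three in $\M_0(d)$. Consider a general map in such a stratum of codimension three. Its image consists of three smooth curves that meet at one point, with independent tangents, and are otherwise disjoint. So $u_*\cO_C=\cO_{u(C)}$, and $H^0(\PP^3,\cO(m))\to H^0(C,A^m)$ is onto for large $m$.

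Since $H^1(A^m)=0$, this surjectivity persists for nearby maps. When $C$ is smooth it makes $u$ an embedding. Therefore the image of $B$ contains none of these strata. The maps in $B$ with a contracted component thus have dimension at most $4d-4<r$ in $\M_0(d)$, and we discard them too.

Over the remaining open part of $\M_0(d)$, consider the locus in $\cP$ where $u$ is constant on the scheme $\xi$. In a chart, let $\cP_U$ be the blowup of the diagonal in $\cC\times_U\cC$. By Lemma~\ref{indep}, $\pi_*(I\cA)$ is a subbundle of corank two in $\pi_*\cA$ over $\cP_U$. In the coordinates \eqref{coords} at $y_0$, our locus is an open subset of the vector bundle
\begin{equation}\label{chart}
\big\{(o,u_0,g_1,g_2,g_3):\ o\in\mathbb C^3,\ u_0\in\pi_*\cA,\ g_j\in\pi_*(I\cA)\big\}\longrightarrow\cP_U .
\end{equation}
So it is smooth of codimension three in $\cP$, and $\cV_1^{(1)}$ is dense in it. It therefore coincides with the remaining part of $B$.

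(2) Since $r=\dim B-2$, subsets of codimension three in $B$ are negligible. By \eqref{chart}, codimensions can be computed on $\cP_U$. We discard the locus $c=z_0=z_1=0$ in each piece \eqref{local}, and the locus where $y_0$ and $y_1$ are two different nodes. The assertions now follow from \eqref{local} and \eqref{xi}, since $S=\{z_0=z_1=0\}$ and $\Lambda_i$ is locally $\{z_i=w_i=0\}$.

(3) The section $\beta$ has a double pole along $\Gamma$. By Lemma~\ref{beta}, its divisor is $R-2\Gamma$. This is the first relation. The divisor $R$ meets $\Gamma$ only along $S$, where $R=\{z_0z_1=0\}$. Hence $R\Gamma=2S$, and multiplying the first relation by $\Gamma$ gives the second.
\end{proof}

\begin{lmm}\label{gen}
At each point of $B^\circ$, the sheaf $IA$ on the domain $C$ is globally generated, and $H^0(IA)\to IA/I^2A$ is onto.
\end{lmm}

\begin{proof}
It suffices to verify the hypothesis of Lemma~\ref{indep} for the subschemes $Z$ with ideals $I^2$ and $I\mathfrak m_x$, for $x\in C$. Let $D$ be a connected subcurve. Its degree is positive.

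Suppose $\xi\not\subset D$. Then $\xi\cap D$ is empty or a reduced point. So $Z\cap D$ has length at most $2$, unless that point is a node of $D$. In that case the length is at most $3$ and $\deg D\ge2$.

Suppose $\xi\subset D$. Then $\deg D\ge3$, because a birational map of degree at most two that contracts no component is an embedding. The length of $Z\cap D$ is at most $4$, unless $\xi$ consists of a node of $D$ and a smooth point. In that case the length is at most $5$. Cutting $D$ at the node leaves a smaller connected subcurve containing $\xi$, so $\deg D\ge4$.
\end{proof}

\begin{lmm}\label{fiber}
After a further negligible set is removed from $B^\circ$, the scheme $u^{-1}(o)$ is a disjoint union $\xi\sqcup Z'$. Here $Z'$ is reduced of codimension three in the curve over $B^\circ$, and points of $\cV_1^{(2)}$ are dense in it.
\end{lmm}

\begin{proof}
The scheme $u^{-1}(o)$ is cut out by $g_1,g_2,g_3$. Let $Z'$ be the locus where they fail to generate $IA$. Where $I$ is invertible, Lemma~\ref{gen} shows that $Z'$ is given in \eqref{chart} by three independent linear equations over each point of the curve over $\cP_U$. So there $Z'$ is smooth over that curve, has codimension three, and meets $\xi$ in codimension three.

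Along $\sigma_i(\Lambda_i)$ the fiber of $IA$ has dimension two, and general $g_j$ span it by Lemma~\ref{gen}. Hence $\pi(Z'\cap\xi)$ has codimension at least three in $B^\circ$. We remove it.
\end{proof}

For $\gamma\in A^2(B^\circ)$, let $\lr\gamma$ be the degree of $H_\mu$ on any extension of $\gamma$ to $B$. By Lemma~\ref{negl}, the choice of extension does not matter.

\begin{lmm}\label{dict}
For $i=0,1$,
\begin{align*}
\lr{a\Gamma}&=\lr{a,\oS_1(\mu)},& \lr{aR}&=\lr{a,\oV_2^{(1,1)}(\mu)},& \lr S&=|\cS_2(\mu)|,\\
\lr{K\Gamma}&=\lr{\eta,\oS_1(\mu)},& \lr{K_iR}&=\tfrac12\lr{\eta,\oV_2^{(1,1)}(\mu)},& \lr{\Lambda_i}&=|\cV_2^{(1)}(\mu)|,
\end{align*}
$$\lr{aK_i+a\Gamma}=\lr{a\eta,\oV_1^{(1)}(\mu)},\qquad \lr{K_i^2+K\Gamma}=\lr{\eta^2,\oV_1^{(1)}(\mu)}.$$
\end{lmm}

\begin{proof}
By symmetry we may take $i=0$. By \eqref{chart}, a general point of $\Gamma$ has smooth domain, and a general point of $R$, $S$, or $\Lambda_0$ has exactly one node. Up to negligible sets, these four loci are therefore birational to $\cS_1$, $\cV_2^{(1,1)}$, $\cS_2$, and $\cV_2^{(1)}$. For $R$, we glue $x$ to $x'$ and take $(y_0,y_1)=(y,y')$. For $S$, the subscheme $\xi$ is a tangent vector at the node killed by $du$, and by Lemma~\ref{fiber} it is determined by the map.

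It remains to compare the classes and apply \eqref{cut}. The class $K_0$ is pulled back from $\psi$ on $\M_1(d)=\cC$. On $\M_2(d)$ we have the usual relations
$$\psi_0=K_0+\Delta,\qquad \psi_0\Delta=0,$$
where $\Delta\cong\M_1(d)$ is the divisor on which $y_0$ and $y_1$ lie on a contracted component with one node. The glued image of $\oV_2^{(1,1)}$ misses $\Delta$, so $K_0+K_1$ pulls back to $\eta$ there. This proves the first six equalities.

The relations also give $a\psi_0=aK_0+a\Delta$ and $\psi_0^2=K_0^2+K_0\Delta$. So for the last two equalities we need $\Delta\cdot[\oV_1^{(1)}]=[\oS_1]$, modulo negligible cycles. Both $\M_2(d)$ and $\cP$ map to the fiber square of $\cC$, isomorphically away from the nodes on the diagonal. The spaces $\oV_1^{(1)}$ and $B$ have the same image, and $\Delta$ maps isomorphically onto the diagonal. A non-negligible component of $\Delta\cap\oV_1^{(1)}$ has dimension $4d-2>\dim S$, so its general point does not lie over a node. At such a point the intersection is the reduced divisor $\Gamma$.
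\end{proof}

\subsection{Computation of the number $|\cV_1^{(2)}(\mu)|$}

Let $\rho:\widehat B\to B^\circ$ be the blowup along $\Lambda_0\sqcup\Lambda_1$, with exceptional divisors $E_0$ and $E_1$. Then
\begin{equation}\label{push}
\rho_*E_i=0,\qquad \rho_*E_i^2=-\Lambda_i,\qquad E_0E_1=0 .
\end{equation}

\begin{lmm}\label{lambda}
The sheaf $\lambda_i=\rho^*\sigma_i^*I/\text{torsion}$ is a line bundle with first Chern class
$$\nu_i=K_i-\Gamma-E_i .$$
\end{lmm}

\begin{proof}
Away from $\Lambda_i$, the sheaf $\sigma_i^*I$ is invertible. Where neither point is a node, $I=\cO(-\sigma_0-\sigma_1)$, and so $\sigma_i^*I=\sigma_i^*\omega(-\Gamma)$. This isomorphism extends across codimension two to all of $B^\circ-\Lambda_i$. Near $\Lambda_i$, we have $\sigma_i^*I=\sigma_i^*\Omega_\pi$. The natural map to $\sigma_i^*\omega$ sends $dz$ and $dw$ to $z_i\,dz/z$ and $-w_i\,dz/z$. Its image is $I_{\Lambda_i}\sigma_i^*\omega$, which generates $\sigma_i^*\omega(-E_i)$ on $\widehat B$.
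\end{proof}

\begin{proof}[Proof of Theorem~\ref{triple}]
Let $\cC_B$ be the curve over $B^\circ$. The projectivized normal cone of $\xi$ in $\cC_B$ has pure dimension $\dim B^\circ$ and lies in $\operatorname{Proj}\operatorname{Sym}(I/I^2)$. It is isomorphic to $\xi$ away from the loci $\sigma_i(\Lambda_i)$. These have codimension two in $\xi$, and the fibers over them have dimension at most one. Hence the cone has no components besides those dominating $\sigma_0$ and $\sigma_1$, and these have multiplicity one. The quotient $\lambda_i$ maps $\widehat B$ birationally onto the part dominating $\sigma_i$, and $\cO(1)$ pulls back to $\lambda_i$. Therefore
$$\pi_*s(\xi,\cC_B)=\rho_*\Big(\frac1{1-\nu_0}+\frac1{1-\nu_1}\Big).$$

Let $Q$ be the pullback of $\mathbb C^4/\cO(-1)$ by $o$, and let $h=c_1(A)$. The scheme $u^{-1}(o)$ is the zero scheme of the section $A^{-1}\to\mathbb C^4\to Q$ of $Q\otimes A$. This bundle restricts to $T$ on $\xi$, and its top Chern class is $h^3+ah^2+a^2h+a^3$. By (F2) and Lemma~\ref{fiber},
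$$\pi_*[Z']=\pi_*h^3+a\,\pi_*h^2+da^2-\sum_{i=0,1}\rho_*(6a^2+4a\nu_i+\nu_i^2).$$
By \eqref{push} and \eqref{rel},
$$\rho_*(a\nu_i)=(aK_i+a\Gamma)-2a\Gamma,\qquad
\rho_*\nu_i^2=(K_i^2+K\Gamma)-4K\Gamma+S-\Lambda_i .$$
Now apply $\lr{\,\cdot\,}$. The left side gives $|\cV_1^{(2)}(\mu)|$. The classes $\pi_*h^3$ and $\pi_*h^2$ add a point and a line to $\mu$. By Lemma~\ref{dict}, the sum over $i$ gives
$$\lr{12a^2+8a\eta+2\eta^2,\oV_1^{(1)}(\mu)}-\lr{16a+8\eta,\oS_1(\mu)}+2|\cS_2(\mu)|-2|\cV_2^{(1)}(\mu)| .$$
Subtracting this yields the stated formula.
\end{proof}

\section{Example 2: Tacnodes in $\PP^3$}

We keep the notation of Section~\ref{triplesec} and put $F=\pi_*(I/I^2)$ on $B^\circ$. Pulling back functions that vanish at $o$ defines a map $T^*\to F$. In a chart it is given by the classes of $g_1/u_0$, $g_2/u_0$, and $g_3/u_0$. Over $\cV_1^{(1)}$ it is dual to $(du(y_0),du(y_1))$, so there it drops rank exactly on $\cS_1^{(1)}$.

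\begin{proof}[Proof of Theorem~\ref{tac}]
Away from $\Lambda_0\cup\Lambda_1$, we may tensor the sequence
$$0\to\cO_{\sigma_1}(-\Gamma)\to\cO_\xi\to\cO_{\sigma_0}\to0$$
with the line bundle $I$. Away from $\Gamma$, we have $F=\sigma_0^*I\oplus\sigma_1^*I$. These two open sets cover $B^\circ$. So $\widehat F=\rho^*F/\text{torsion}$ is a vector bundle, and it fits into an exact sequence
$$0\to\lambda_1(-\Gamma)\to\widehat F\to\lambda_0\to0 .$$

In the chart \eqref{chart}, the bundle $\widehat F$ is pulled back from the corresponding blowup of an open subset of $\cP_U$. By Lemma~\ref{gen}, the images of $g_1,g_2,g_3$ in its fibers are arbitrary. The degeneracy scheme of $T^*\to\widehat F$ is thus locally smooth over the product of that blowup with the variety of $2\times3$ matrices of rank at most one. So it is reduced of codimension two, and points of $\cS_1^{(1)}$ are dense in it. By (F3), its class is
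$$\Big\{\frac{(1+a)^4}{(1-\nu_0)(1-\nu_1+\Gamma)}\Big\}_2 .$$
By Lemma~\ref{lambda} and \eqref{push}, the pushforward of this class to $B^\circ$ is
$$6a^2+4a(K_0+K_1-3\Gamma)+K_0(K_0+K_1)+K_1^2-9K\Gamma+7\Gamma^2-\Lambda_0-\Lambda_1 .$$
By \eqref{rel}, this equals
$$6a^2+(K_1^2+K\Gamma)+(4a+K_0)R+7S-20a\Gamma-19K\Gamma-\Lambda_0-\Lambda_1 .$$
Applying $\lr{\,\cdot\,}$ and Lemma~\ref{dict} gives the stated formula.
\end{proof}

\section{Example 3: Cusps in $\PP^n$}

\subsection{Summary}

Let $L$ be the tangent line bundle at the marked point $y$ over $\M_1(d)$, so that $\psi=c_1(L^*)$. Define a vector bundle $W$ of rank $d$ by
$$W^*=\pi_*\big(A(-y)\big)\otimes A_y^{-1}.$$
Differentiation at $y$ gives a map $\delta:L\to W$. Pulling back the linear forms that vanish at $u(y)$ gives a map $W\to T$. Their composite is $du(y)$.

Let $\wM(d)\subset\PP W$ be the closure of the graph of $\delta$. It is the blowup of $\M_1(d)$ along the zero scheme of $\delta$. Denote its exceptional divisor by $E$. The tautological line bundle on $\wM(d)$ is $\widehat L=L(E)\subset W$, and we put
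$$\phi=c_1(\widehat L^*)=\psi-E .$$

\begin{lmm}\label{euler}
With $\mu$ as in Theorem~\ref{cusp},
$$|\cS_1(\mu)|=\int_{\wM(d)}\frac{(1+a)^{n+1}}{1-\phi}\,H_\mu .$$
\end{lmm}

\begin{proof}
In a chart, $\delta$ is pulled back from $U$. So $\wM(d)$ is the pullback of a blowup $\widehat U$ of $U$. The map $\widehat L\to T$ vanishes where the line $\widehat L$ annihilates each of the sections $g_1,\dots,g_n$ of \eqref{coords}. These are $n$ independent linear conditions over every point of $\widehat U$. The zero scheme is therefore smooth over $\widehat U$ and has codimension $n$. In particular it is reduced, and maps with smooth domain are dense in it. So it is the closure of $\cS_1$, and its class is $c_n(\widehat L^*\otimes T)=\{c(T)/(1-\phi)\}_n$. Now apply \eqref{cut}.
\end{proof}

\subsection{On the structure of $E$}

Call an element of $\M_1(d)$ a \emph{star} if its domain consists of a contracted component containing $y$ and of $k\ge2$ noncontracted components, each attached to the first.

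\begin{lmm}\label{cone}
The divisor $E$ is reduced, and the part of $E$ lying over stars is dense.
\end{lmm}

\begin{proof}
In a chart, let $f_v$ generate $\pi_*\cO(x_v-y)$. The powers $f_v^m$ with $1\le m\le d_v$ have independent polar parts, so they form a basis of $\pi_*\cA(-y)$. Those with $m\ge2$ have zero derivative at $y$. Hence
\begin{equation}\label{delta}
\delta=\sum_v df_v(y)\,\varepsilon_v ,
\end{equation}
where $\varepsilon_v$ is the element of the dual basis corresponding to $f_v$.

Root the dual tree of the domain at the component containing $y$. We may assume that this component is contracted, since otherwise $\delta\neq0$. By Lemma~\ref{beta}, the ideal $J$ of the zero scheme of $\delta$ is generated by the products of the $t_e$ along the paths from the root to the noncontracted vertices. As the $t_e$ are part of a coordinate system, we may study the normal cone of $J$ in the polynomial ring $\mathbb C[t_e]$.

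A \emph{cut} is a minimal set $\Sigma$ of edges that meets all these paths. Put $\mathfrak p_\Sigma=(t_e:e\in\Sigma)$. We claim that
\begin{equation}\label{mfmc}
J^m=\bigcap_\Sigma\mathfrak p_\Sigma^m\qquad\text{for all }m .
\end{equation}
Let $J_v$ be the analogous ideal for the subtree rooted at a vertex $v$. Then $J_v=(1)$ if $d_v>0$. Otherwise $J_v=\sum t_eJ_{v'}$, summed over the edges $e$ from $v$ to its children $v'$, and the summands involve disjoint sets of variables. Fix a monomial $\prod t_e^{w_e}$, and let $m_v$ be the supremum of the $m$ for which it lies in $J_v^m$. Then
$$m_v=\infty\quad\text{if }d_v>0,\qquad m_v=\sum_{e=(v,v')}\min(w_e,m_{v'})\quad\text{if }d_v=0 .$$
The minimum of $\sum_{e\in\Sigma}w_e$ over the cuts of the subtree obeys the same recursion: for each child, one cuts either the edge $e$ or the subtree beyond it. The two quantities therefore agree, which proves \eqref{mfmc}.

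By \eqref{mfmc}, the map
$$\bigoplus_mJ^m/J^{m+1}\longrightarrow\prod_\Sigma\ \bigoplus_m\mathfrak p_\Sigma^m/\mathfrak p_\Sigma^{m+1}$$
is injective. Each factor on the right is a polynomial ring. So the normal cone of $J$ is reduced, and the images of the normal bundles of the subspaces $V(\mathfrak p_\Sigma)$ are together dense in it. They remain dense if we restrict each bundle to the open set where $t_e\ne0$ for all $e\notin\Sigma$. Over that set the domain has exactly the nodes in $\Sigma$. Since $\Sigma$ is a cut and the map is stable, the map is a star.
\end{proof}

For an ordered tuple $\mathbf d=(d_1,\dots,d_k)$ of positive integers with sum $d$ and $k\ge2$, put
$$Y_{\mathbf d}=\overline{\mathcal M}_{0,k+1}\times\big(\wM(d_1)\times_{\PP^n}\dots\times_{\PP^n}\wM(d_k)\big).$$
Attaching the $k$ maps to a contracted curve defines $Y_{\mathbf d}\to\M_1(d)$. A section of $A$ that vanishes at $y$ vanishes on all of the contracted curve, so $W$ pulls back to $W_1\oplus\dots\oplus W_k$. We obtain a proper map
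$$\iota_{\mathbf d}:\ \PP(\widehat L_1\oplus\dots\oplus\widehat L_k)\longrightarrow\PP W$$
from a projective bundle over $Y_{\mathbf d}$, and this map preserves the tautological line bundles.

\begin{lmm}\label{E}
As cycles on $\wM(d)$,
$$[E]=\sum_{k\ge2}\frac1{k!}\sum_{\mathbf d=(d_1,\dots,d_k)}\iota_{\mathbf d*}\big[\PP(\widehat L_1\oplus\dots\oplus\widehat L_k)\big].$$
\end{lmm}

\begin{proof}
Near a star with $k$ branches, \eqref{delta} and Lemma~\ref{beta} give $\delta=\sum_j\text{unit}\cdot t_j\varepsilon_j$. So the fiber of $E$ is the projectivized span of $\varepsilon_1,\dots,\varepsilon_k$. On the star itself, $f_j$ vanishes off the $j$th branch, and on that branch it is a coordinate centered at the node. Hence $\varepsilon_j$ spans the line $\delta(L_j)=\widehat L_j$ in $W_j$.

It follows that, over stars with $k$ branches, the maps $\iota_{\mathbf d}$ together form the covering of $E$ of degree $k!$ that orders the branches. The evaluation maps $\wM(d_j)\to\PP^n$ are $PGL_{n+1}$-equivariant, hence locally trivial fibrations. So $Y_{\mathbf d}$ is reduced and stars are dense in it. The claim now follows from Lemma~\ref{cone}.
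\end{proof}

\subsection{Computation of the number $|\cS_1(\mu)|$}

Introduce variables $\tau$ and $s_1,\dots,s_N$ with $s_i^2=0$, and put $\Theta=\exp(\sum s_iH_i)$. The coefficient of $s_1\cdots s_N$ in $\Theta$ is $H_\mu$. Define two series with coefficients in $A^*(\PP^n)$:
$$X=\sum_{d\ge1}\tau^d\operatorname{ev}_*\Big(\frac{\Theta}{1-\psi}\cap[\M_1(d)]\Big),\qquad
\widehat X=\sum_{d\ge1}\tau^d\operatorname{ev}_*\Big(\frac{\Theta}{1-\phi}\cap[\wM(d)]\Big).$$

\begin{prp}\label{exp}
$1+X=\exp\widehat X$.
\end{prp}

\begin{proof}
We may compute $X$ on the blowups $\wM(d)$, where
$$\frac1{1-\psi}-\frac1{1-\phi}=\frac{E}{(1-\psi)(1-\phi)} .$$
Multiply by $\Theta$, substitute Lemma~\ref{E}, and push forward to $\PP^n$. Consider the term indexed by $\mathbf d$.

Each $H_i$ pulls back to the sum of the classes $H_i$ of the $k$ branches, so $\Theta$ pulls back to $\Theta_1\cdots\Theta_k$. Along the projective bundle, $1/(1-\phi)$ pushes forward to the Segre class $\prod_j1/(1-\phi_j)$. The class $\psi$ comes from $\overline{\mathcal M}_{0,k+1}$, where $\int\psi^{k-2}=1$. What remains is the pushforward of $\prod_j\Theta_j/(1-\phi_j)$ from the fiber product, which is the product of the $k$ pushforwards. Summing over $\mathbf d$ and $d$ gives
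\[X-\widehat X=\sum_{k\ge2}\widehat X^k/k! .\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cusp}]
By Lemma~\ref{euler} and Proposition~\ref{exp}, the number $|\cS_1(\mu)|$ is the coefficient of $\tau^ds_1\cdots s_N$ in
$$\int_{\PP^n}(1+a)^{n+1}\log(1+X)=\sum_{k\ge1}\frac{(-1)^{k-1}}k\int_{\PP^n}(1+a)^{n+1}X^k .$$
The series $X^k$ is a sum of pushforwards from the ordered fiber products, which cover $\oV_k$ with degree $k!$. By \eqref{cut}, the coefficient in the $k$th integral is therefore
$$k!\,\Big\langle(1+a)^{n+1}\sum_m\eta_m,\ \oV_k(\mu)\Big\rangle .$$
Since $\dim\oV_k=(n+1)d+n-2k$, the space $\oV_k(\mu)$ has dimension $n+2-2k$. Taking the terms of that degree gives the stated formula.
\end{proof}

\end{document}
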